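\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{cite}
\usepackage[hypertexnames=false]{hyperref}

\newcommand{\sq}[1]{\overline{#1}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\FV}{\mathsf{FV}}
\newcommand{\xF}{\mathcal{F}}
\newcommand{\sub}{\trianglelefteq}
\newcommand{\rl}[1]{\textup{\textsf{#1}}}

\begin{document}

\title{A Short Correctness Proof for Unification of
Deterministic Higher-Order Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Correctness Proof for Unification of DHPs}
\authorrunning{}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Niederhauser and Middeldorp that
their inference system for deterministic higher-order patterns computes
complete sets of unifiers, and minimal ones when it follows a strategy.
The rules and the class of terms are unchanged. On $\beta\eta$-normal
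forms, passing arguments to a free variable amounts to grafting trees,
and the necessary facts about arguments follow from the observation that
two subtrees with a common leaf are nested. Completeness is then obtained
by measuring the instantiated problem instead of the unifier. The proof
also shows that every unifier is an instance, on the variables of the
problem, of exactly one unifier computed under the strategy.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Higher-order unification asks for substitutions which make simply-typed
$\lambda$-terms equal modulo $\beta\eta$. The problem is undecidable, and
solvable instances may lack a most general unifier \cite{D01}. Both
difficulties disappear for Miller's patterns \cite{M91}, in which free
variables are applied to distinct bound variables, and for the
functions-as-constructors problems of Libal and Miller \cite{LM22}. The
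deterministic higher-order patterns (DHPs) of Yokoyama, Hu and Takeichi
\cite{YHT04} are more liberal than either. Their matching problems have at
most one solution, but their unification problems can have many
independent ones.

\begin{example}[from \cite{NM26a}]
For a constant $\m{f}$ and a variable $M$, the DHPs
$\lambda x.M\,(\m{f}\,x)$ and $\lambda x.\m{f}\,(M\,x)$ are unified by
$\{M \mapsto \lambda y.\m{f}^k\,y\}$ for each $k \geq 0$. No two of these
substitutions have a common instance.
\end{example}

Niederhauser and Middeldorp \cite{NM26a} combine Huet's imitation and
projection rules \cite{H75} with two rules that solve flex-flex equations
between DHPs in one step. (Vukmirovi\'c et al.\ \cite{VBN21} have a related
treatment of flex-flex equations for solid terms.) They prove that the
resulting system stays within DHPs, that it is sound and complete, and
that strategies yield minimal complete sets of unifiers. The result has
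since been applied to critical pairs \cite{NM26b}. The only proof we are
aware of is the original one, which we simplify in three places.
\begin{itemize}
\item
Preservation of DHPs takes five auxiliary lemmata in \cite{NM26a},
including a long induction with nested case distinctions on the heads of
two long normal forms. We use the trees of $\beta\eta$-normal forms, where
that induction gives way to a direct consequence of injectivity
(Lemma~\ref{lem:compose}).
\item
For flex-flex equations with different heads, \cite{NM26a} shows by a case
analysis that the bindings are DHPs and by a separate induction that they
are most general. We get both from one lemma, which is proved by picking a
largest subtree (Lemma~\ref{lem:meet}).
\item
Completeness is proved in \cite{NM26a}, after Snyder and Gallier
\cite{SG89}, by maintaining an idempotent unifier and estimating its size
rule by rule. We measure the instantiated equations, which a binding does
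not change. No idempotence and no estimates on unifiers are needed.
\end{itemize}

Several ingredients are known. DHPs were originally defined on
$\beta\eta$-normal forms, and recovering a matcher by replacing arguments
with variables (Lemmata~\ref{lem:graft} and~\ref{lem:dhp}(a)) is the idea
of \cite{YHT04}, also used in \cite{LM22}. Following a given unifier down
a search tree and separating branches by their heads go back to Huet
\cite{H75}. Induction on the size of an instantiated equation is familiar
from matching and word equations. Lemma~\ref{lem:meet} extends Miller's
intersection of two variable lists and resembles Tilson's theorem on
intersections of free submonoids \cite{T72}. We prove everything we use,
apart from the textbook facts recalled in Section~\ref{sec:preliminaries}.

Section~\ref{sec:dhp} contains the combinatorics of DHPs and
Section~\ref{sec:unification} the inference system. Soundness and
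completeness are the subject of Section~\ref{sec:correct}, and minimality
that of Section~\ref{sec:minimal}. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}
\label{sec:preliminaries}

\emph{Terms} are simply-typed $\lambda$-terms modulo
$\alpha\beta\eta$-conversion, built from a set $\xF$ of constants and
infinitely many variables of each type. Sequences $s_1,\dots,s_n$ are
written $\sq{s}$. Bound variables are named apart from all other variables
under discussion. Every term has a unique $\beta\eta$-normal form and a
unique long normal form (see, e.g., \cite{D01}). The two have the same set
$\FV(s)$ of free variables, and they give us two views of a term $s$.

The long normal form shows that $s$ has a unique \emph{head form}
$\lambda\sq{x}.h\,\sq{s}$, where the \emph{head} $h$ is a constant or
variable and $h\,\sq{s}$ has base type. The \emph{size} of $s$ is
$|s| = 1 + \sum_i |s_i|$. We call $s$ \emph{rigid} if
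$h \in \xF \cup \{\sq{x}\}$ and \emph{flexible} otherwise. Heads of terms
of the same type are compared using the same binders $\sq{x}$.

The \emph{tree} of $s$ is the syntax tree of its $\beta\eta$-normal form.
It has binary application nodes, unary $\lambda$-nodes, and leaves labeled
by constants and variables. An \emph{occurrence} of $s$ in $t$ is a subtree
of the tree of $t$ which equals $s$, and $s \sub t$ means that there is
one. For instance, $\lambda z.\m{g}\,x\,z = \m{g}\,x \sub \m{g}\,x\,y$.
Two subtrees with a common leaf are \emph{nested}: one contains the other.

\emph{Substitutions} are finite type-preserving maps from variables to
terms. They are applied in postfix notation, avoiding capture, and
composition satisfies $s(\theta\delta) = (s\theta)\delta$. They do not
change the head of a rigid term. For a set $W$ of variables,
$\theta = \delta\ [W]$ means that $F\theta = F\delta$ for all $F \in W$,
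and $\theta \leq \delta\ [W]$ means that $\theta\rho = \delta\ [W]$ for
some $\rho$. We call $\theta_1$ and $\theta_2$ \emph{orthogonal} if there
are no $\rho_1$, $\rho_2$ such that $\theta_1\rho_1$ and $\theta_2\rho_2$
agree on all variables.

\section{Deterministic Higher-Order Patterns}
\label{sec:dhp}

\begin{definition}[after \cite{YHT04}]
\label{def:dhp}
A sequence $\sq{s}$ is an \emph{argument list} over a finite set $X$ of
variables if, for all $i$ and all $j \neq i$,
\begin{enumerate}[(i)]
\item $\varnothing \neq \FV(s_i) \subseteq X$,
\item the root of the tree of $s_i$ is not a $\lambda$-node,
\item $s_i \not\sub s_j$.
\end{enumerate}
A term with head form $\lambda\sq{x}.h\,\sq{s}$ is a \emph{DHP} if it is
rigid and every $\lambda\sq{x}.s_i$ is a DHP, or if it is flexible and
$\sq{s}$ is an argument list over $\{\sq{x}\}$.
\end{definition}

The same class is described in \cite{NM26a} by means of long normal forms;
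Appendix~\ref{app:long} spells out the translation. Variables and closed
terms are DHPs. By (i) and (ii), each member of an argument list has the
form $h\,\sq{a}$ with $h \in \xF \cup X$. By (iii), no member is a proper
subtree of a member.

Fix an argument list $\sq{s}$ over $X$ and distinct variables $\sq{y}$
outside $X$ of the same types. A term $p$ is \emph{$X$-free} if
$\FV(p) \cap X = \varnothing$, and only for such terms do we write
\[
p[\sq{s}] = p\{\sq{y} \mapsto \sq{s}\}.
\]
An \emph{$X$-leaf} is a leaf labeled by a variable in $X$. We say that
$\sq{s}$ \emph{covers} a term $t$ if every $X$-leaf of $t$ lies in an
occurrence of some $s_i$.

\begin{lemma}
\label{lem:graft}
Let $p$ be $X$-free.
\begin{enumerate}[(a)]
\item
The tree of $p[\sq{s}]$ arises from that of $p$ by putting a copy of $s_i$
in place of each leaf $y_i$.
\item
These copies are the only occurrences of members of $\sq{s}$ in
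$p[\sq{s}]$. Hence the map $p \mapsto p[\sq{s}]$ is injective.
\item
The list $\sq{s}$ covers $p[\sq{s}]$. Conversely, every term which is
covered by $\sq{s}$ and has no free $y_i$ is of this form.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We must check that the grafted tree is normal. The copies are normal,
and a redex which is not inside a copy would already be present in $p$.
Indeed, the $\lambda$-node of a $\beta$-redex is not the root of a copy by
(ii), and in an $\eta$-redex $\lambda z.t\,z$ neither $t\,z$ nor $z$ is a
copy by (i).

(b) An occurrence of $s_j$ has an $X$-leaf by (i). As $p$ is $X$-free, this
leaf lies in one of the copies. The occurrence and the copy are nested, so
they coincide by (iii). Thus $p$ is recovered from $p[\sq{s}]$ by replacing
all occurrences of each $s_i$ with $y_i$.

(c) The first claim follows from (a). In any term $t$, distinct
occurrences of members of $\sq{s}$ are disjoint by (iii), so we can replace
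them all with the corresponding variables $y_i$. Under the given
assumptions the result $p$ is $X$-free and $p[\sq{s}] = t$. \qed
\end{proof}

\begin{lemma}
\label{lem:compose}
A sequence $u_1,\dots,u_l$ of $X$-free terms is an argument list over
$\{\sq{y}\}$ if and only if $u_1[\sq{s}],\dots,u_l[\sq{s}]$ is an argument
list over $X$.
\end{lemma}

\begin{proof}
Since $\sq{s}$ satisfies (i) and (ii), Lemma~\ref{lem:graft}(a) shows that
these two conditions hold for $u_i$ exactly when they hold for
$u_i[\sq{s}]$. Assuming they do, we show that $u_i \sub u_j$ is equivalent
to $u_i[\sq{s}] \sub u_j[\sq{s}]$. The forward direction is again
Lemma~\ref{lem:graft}(a). For the converse, note that $u_i$ has a leaf
$y_k$, so $u_i[\sq{s}]$ contains $s_k$. By (iii), an occurrence of
$u_i[\sq{s}]$ in $u_j[\sq{s}]$ is therefore not a proper subtree of a copy.
Hence it equals $v[\sq{s}]$ for a subtree $v$ of $u_j$, and $v = u_i$ by
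injectivity. \qed
\end{proof}

The next lemma is the key to flex-flex equations.

\begin{lemma}
\label{lem:meet}
Let $\sq{s}$ and $\sq{t}$ be argument lists over $X$. Let $\sq{r}$
enumerate, without repetition, the terms in $\{\sq{s}\} \cup \{\sq{t}\}$
that are covered by both lists. Then $\sq{r}$ is an argument list over
$X$, and it covers every term that is covered by both lists.
\end{lemma}

\begin{proof}
Conditions (i) and (ii) are inherited. Each $r_k$ has an $X$-leaf and thus
contains some $s_i$ as well as some $t_j$. So it is not a proper subtree of
a member of either list, which gives (iii).

Now take an $X$-leaf of a term covered by both lists. Let $O$ be the
largest occurrence of a member of $\{\sq{s}\} \cup \{\sq{t}\}$ that
contains this leaf. Every $X$-leaf of $O$ lies in an occurrence of some
$s_i$ and in an occurrence of some $t_j$. These are nested with $O$, and
by maximality they lie within $O$. Thus $O$ is covered by both lists, which
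makes it an occurrence of some $r_k$. \qed
\end{proof}

\begin{example}
\label{exa:meet}
For $\sq{s} = (\m{g}\,x_1\,x_2,\ x_3)$ and
$\sq{t} = (\m{g}\,x_1,\ x_2,\ \m{f}\,x_3)$ we obtain
$\sq{r} = (\m{g}\,x_1\,x_2,\ \m{f}\,x_3)$.
\end{example}

Grafting describes the instances of a flexible DHP
$\lambda\sq{x}.F\,\sq{s}$. If $F\delta = \lambda\sq{y}.p$, then $p$ is
$\{\sq{x}\}$-free by the naming convention and $\delta$ leaves $\sq{s}$
unchanged by (i), so
\begin{equation}
\label{eq:inst}
(\lambda\sq{x}.F\,\sq{s})\delta = \lambda\sq{x}.p[\sq{s}].
\end{equation}

\begin{lemma}
\label{lem:dhp}
Let $s$ be a DHP.
\begin{enumerate}[(a)]
\item If $s\delta_1 = s\delta_2$ then $\delta_1 = \delta_2\ [\FV(s)]$.
\item If $\gamma$ maps variables to DHPs then $s\gamma$ is a DHP.
\end{enumerate}
\end{lemma}

\begin{proof}
For a rigid term $\lambda\sq{x}.h\,\sq{s}$, both claims follow from those
for the smaller terms $\lambda\sq{x}.s_i$. So let
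$s = \lambda\sq{x}.F\,\sq{s}$ be flexible. By \eqref{eq:inst}, claim (a) is
the injectivity in Lemma~\ref{lem:graft}(b). Claim (b) reduces to the
following statement, which we prove by induction on $|p|$: if
$\lambda\sq{y}.p$ is a DHP and $\sq{s}$ is an argument list over
$\{\sq{x}\}$, then $\lambda\sq{x}.p[\sq{s}]$ is a DHP.

Let $\lambda\sq{z}.h\,p_1 \cdots p_m$ be the head form of $p$. We may
assume that $\sq{z}$ is empty: move $\sq{z}$ to the end of $\sq{y}$, and
append new variables of the same types to both $\sq{x}$ and $\sq{s}$, which
remains an argument list. If $\lambda\sq{y}.p$ is flexible,
Lemma~\ref{lem:compose} gives the result. Otherwise every
$\lambda\sq{x}.p_j[\sq{s}]$ is a DHP by induction, which settles the case
$h \in \xF$. If $h = y_i$, write $s_i = g\,\sq{a}$ with
$g \in \xF \cup \{\sq{x}\}$. Then
$p[\sq{s}] = g\,\sq{a}\,p_1[\sq{s}] \cdots p_m[\sq{s}]$, and the additional
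terms $\lambda\sq{x}.a_k$ are DHPs because they are closed. \qed
\end{proof}

\section{Unification}
\label{sec:unification}

\begin{definition}
A \emph{problem} $E$ is a finite set of \emph{equations} $s \approx t$,
that is, unordered pairs of DHPs of equal type. A substitution $\delta$
\emph{unifies} $E$ if $s\delta = t\delta$ for all its equations. A set $U$
of unifiers of $E$ with domains contained in $\FV(E)$ is \emph{complete} if
each unifier $\delta$ of $E$ satisfies $\theta \leq \delta\ [\FV(E)]$ for
some $\theta \in U$. It is \emph{minimal} if its members are pairwise
orthogonal.
\end{definition}

We present the seven rules of \cite{NM26a} in a common format.

\begin{definition}[from \cite{NM26a}]
\label{def:rules}
A \emph{step} on an equation $e = (s \approx t)$ of $E$ has the form
\[
(E,\theta) \Rightarrow (D\gamma,\theta\gamma)
\]
where $D$ and the \emph{binding} $\gamma$ are given by one of the rules
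below. Unless stated otherwise, $D = E \setminus \{e\}$ and
$\gamma = \varnothing$. Terms are displayed in head form, $F$ and $G$ are
free variables, and $H, H_1, \dots, H_m$ are \emph{fresh}: they are
distinct and have not occurred in the derivation so far.
\begin{description}
\item[\rl{rem}]
$s = t$.
\item[\rl{dec}]
$s = \lambda\sq{x}.h\,\sq{s}$ and $t = \lambda\sq{x}.h\,\sq{t}$ are rigid,
and $D$ consists of $E \setminus \{e\}$ and all equations
$\lambda\sq{x}.s_i \approx \lambda\sq{x}.t_i$.
\item[\rl{var}]
$s = \lambda\sq{x}.F\,\sq{x}$ with $F \notin \FV(t)$, and
$\gamma = \{F \mapsto t\}$.
\item[\rl{imt}, \rl{prj}]
$s = \lambda\sq{x}.F\,\sq{s}$, the term $t = \lambda\sq{x}.h\,\sq{t}$ is
rigid, $D = E$, and
\[
\gamma = \{F \mapsto
\lambda\sq{y}.g\,(H_1\,\sq{y}) \cdots (H_m\,\sq{y})\}
\]
for an \emph{admissible} $g$. This means that $g = h \in \xF$ (\rl{imt}),
or that $g = y_i$ and $s_i$ has head $h$ (\rl{prj}).
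\item[\rl{ffe}]
$s = \lambda\sq{x}.F\,\sq{s}$, $t = \lambda\sq{x}.F\,\sq{t}$, and
$\gamma = \{F \mapsto \lambda\sq{y}.H\,\sq{y}'\}$, where $\sq{y}'$ lists
the variables $y_i$ with $s_i = t_i$.
\item[\rl{ffne}]
$s = \lambda\sq{x}.F\,\sq{s}$ and $t = \lambda\sq{x}.G\,\sq{t}$ with
$F \neq G$, and
\[
\gamma = \{F \mapsto \lambda\sq{y}.H\,\sq{u},\
G \mapsto \lambda\sq{z}.H\,\sq{v}\}
\]
where the pairs $(u_k,v_k)$ enumerate, without repetition, the set
\[
P = \{(y_i,v) \mid s_i = v[\sq{t}]\} \cup
\{(u,z_j) \mid u[\sq{s}] = t_j\}.
\]
Here $u$ and $v$ are $\{\sq{x}\}$-free, $[\sq{s}]$ replaces $\sq{y}$, and
$[\sq{t}]$ replaces $\sq{z}$.
\end{description}
If $(E,\varnothing) \Rightarrow^* (\varnothing,\theta)$, we call the
derivation \emph{successful} and $\theta|_{\FV(E)}$ its \emph{answer}.
\end{definition}

Consider \rl{ffne}, and let $\sq{r}$ be the list of Lemma~\ref{lem:meet}.
Each $(u,v) \in P$ has a value $u[\sq{s}] = v[\sq{t}]$. By
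Lemma~\ref{lem:graft}(c) these values are exactly the members of $\sq{r}$,
and by Lemma~\ref{lem:graft}(b) the value determines the pair. After
reordering $\sq{r}$ we thus have
\begin{equation}
\label{eq:ff}
u_k[\sq{s}] = r_k = v_k[\sq{t}] \text{ for all $k$,}
\qquad\text{and so}\qquad
s\gamma = \lambda\sq{x}.H\,\sq{r} = t\gamma.
\end{equation}

\begin{example}
For the lists of Example~\ref{exa:meet}, rule \rl{ffne} binds $F$ to
$\lambda y_1 y_2.H\,y_1\,(\m{f}\,y_2)$ and $G$ to
$\lambda z_1 z_2 z_3.H\,(z_1\,z_2)\,z_3$.
\end{example}

\begin{theorem}
\label{thm:preserve}
If $E$ is a problem and $(E,\theta) \Rightarrow (E',\theta')$, then $E'$
consists of DHPs.
\end{theorem}

\begin{proof}
The set $D$ consists of DHPs, so by Lemma~\ref{lem:dhp}(b) it suffices that
$\gamma$ maps variables to DHPs. For \rl{var} this holds by assumption. In
the bindings of \rl{imt}, \rl{prj} and \rl{ffe}, free variables are applied
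to distinct bound variables. For \rl{ffne}, Lemma~\ref{lem:meet} says that
$\sq{r}$ is an argument list, and hence so are $\sq{u}$ and $\sq{v}$ by
\eqref{eq:ff} and Lemma~\ref{lem:compose}. \qed
\end{proof}

\section{Correctness}
\label{sec:correct}

\begin{theorem}
\label{thm:sound}
The answer of every successful derivation from $(E,\varnothing)$ unifies
$E$.
\end{theorem}

\begin{proof}
Consider one step. If $\delta$ unifies $D\gamma$, then $\gamma\delta$
unifies $D$. It also unifies $e$: this equation belongs to $D$ for \rl{imt}
and \rl{prj}, follows from $D$ for \rl{dec}, and is unified by $\gamma$ for
the other rules (by \eqref{eq:ff} in the case of \rl{ffne}). So
$\gamma\delta$ unifies the problem before the step. Now go backwards
through the derivation, starting with the empty substitution as a unifier
of the empty problem. \qed
\end{proof}

We prove completeness for all ways of selecting equations and rules at
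once.

\begin{definition}
A \emph{search tree} for $E$ is a possibly infinite tree with root
$(E,\varnothing)$. Its nodes of the form $(\varnothing,\theta)$ have no
children and are called \emph{success leaves}. At every other node an
equation $e$ is selected, and one of the following holds:
\begin{itemize}
\item
there is a single child, obtained by a \rl{rem}, \rl{dec}, \rl{var},
\rl{ffe} or \rl{ffne} step on $e$;
\item
exactly one side of $e$ is rigid, and the children are obtained by
\rl{imt} and \rl{prj} steps on $e$, one for each admissible $g$;
\item
the sides of $e$ are rigid with different heads, and there is no child.
\end{itemize}
\end{definition}

Every equation allows at least one of these alternatives, so by
Theorem~\ref{thm:preserve} search trees exist no matter how equations are
selected. For a unifier $\delta$ of $E$ let
\[
\|E\|_\delta = \Bigl(\,\sum_{s \approx t \in E} |s\delta|,\
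\text{number of equations in $E$ with a flexible side}\Bigr).
\]
We compare these pairs lexicographically.

\begin{lemma}
\label{lem:lift}
Let $(E,\theta)$ be a node of a search tree with $E \neq \varnothing$, and
let $\delta$ unify $E$. There are a child $(E',\theta\gamma)$ and a unifier
$\delta'$ of $E'$ such that $\|E'\|_{\delta'} < \|E\|_\delta$, and
$\gamma\delta'$ agrees with $\delta$ except on the fresh variables of the
step.
\end{lemma}

\begin{proof}
Let $e = (s \approx t)$ be the selected equation, with the notation of
Definition~\ref{def:rules}. Since $s\delta = t\delta$, the third
alternative is excluded. We obtain $\delta'$ from $\delta$ by redefining it
on the fresh variables only. It is then enough to check that
$\gamma\delta'$ and $\delta$ agree on the domain of $\gamma$.
\begin{itemize}
\item
For \rl{rem} and \rl{dec} this domain is empty. For \rl{var} we have
$F\gamma\delta = t\delta = F\delta$.
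\item
In the second alternative, let $\lambda\sq{y}.g\,p_1 \cdots p_m$ be the
head form of $F\delta$. The head of $s\delta$ is the head of $s_i$ if
$g = y_i$, and is $g$ if $g \notin \{\sq{y}\}$. It equals the head
$h \in \xF \cup \{\sq{x}\}$ of $t$, and $g \notin \{\sq{x}\}$, so $g$ is
admissible. Take the child for $g$ and put
$H_j\delta' = \lambda\sq{y}.p_j$.
\item
For \rl{ffe}, let $F\delta = \lambda\sq{y}.p$, so that
$p[\sq{s}] = p[\sq{t}]$ by \eqref{eq:inst}. At the position of a leaf $y_i$
of $p$, these two trees have the subtrees $s_i$ and $t_i$ by
Lemma~\ref{lem:graft}(a). Hence every $y_i \in \FV(p)$ belongs to
$\sq{y}'$, and we put $H\delta' = \lambda\sq{y}'.p$.
\item
For \rl{ffne}, let $F\delta = \lambda\sq{y}.p$ and
$G\delta = \lambda\sq{z}.q$. The term $p[\sq{s}] = q[\sq{t}]$ is covered by
$\sq{s}$ and by $\sq{t}$, hence by $\sq{r}$ (Lemma~\ref{lem:meet}). By
Lemma~\ref{lem:graft}(c) it equals $o\{\sq{w} \mapsto \sq{r}\}$ for new
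variables $\sq{w}$ and an $\{\sq{x}\}$-free term $o$. Put
$H\delta' = \lambda\sq{w}.o$. Then \eqref{eq:ff} gives
$s\gamma\delta' = s\delta$ and $t\gamma\delta' = t\delta$, so
$\gamma\delta'$ and $\delta$ agree on $F$ and $G$ by
Lemma~\ref{lem:dhp}(a).
\end{itemize}
In every case $\delta$ unifies $D$, and $D$ contains no fresh variable.
Thus $(d\gamma)\delta' = d\delta$ for each equation $d \in D$. It follows
that $\delta'$ unifies $E' = D\gamma$ and that the first component of
$\|E'\|_{\delta'}$ is at most that of $\|D\|_\delta$. Except for \rl{imt}
and \rl{prj}, the latter is smaller than that of $\|E\|_\delta$, because an
equation or its head has been dropped. For \rl{imt} and \rl{prj} we have
$D = E$, and the second component decreases: both sides of $e\gamma$ are
rigid, and rigid terms stay rigid. \qed
\end{proof}

\begin{theorem}
\label{thm:complete}
Let $E$ be a problem. The answers at the success leaves of any search tree
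for $E$ form a complete set of unifiers of $E$. So does the set
\[
\{\theta|_{\FV(E)} \mid
(E,\varnothing) \Rightarrow^* (\varnothing,\theta)\}.
\]
\end{theorem}

\begin{proof}
Both sets consist of unifiers by Theorem~\ref{thm:sound}, and the second
contains the first. Let $\delta_0$ unify $E$. Starting at the root,
Lemma~\ref{lem:lift} produces a path of nodes $(E_i,\theta_i)$ with
unifiers $\delta_i$. The measure decreases, so the path ends in a success
leaf $(\varnothing,\theta_k)$. For $F \in \FV(E)$, the fresh variables of
the step leaving $(E_i,\theta_i)$ do not occur in $F\theta_i$, whence
$F\theta_{i+1}\delta_{i+1} = F\theta_i\delta_i$. Therefore
$\theta_k\delta_k = \delta_0\ [\FV(E)]$. \qed
\end{proof}

\section{Minimality}
\label{sec:minimal}

Two branches may first differ at an auxiliary variable, which is not in
the domain of their answers. Uniqueness of matching shows that the
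difference is nevertheless visible on $\FV(E)$.

\begin{lemma}
\label{lem:unique}
Let $(\varnothing,\theta_1)$ and $(\varnothing,\theta_2)$ be success leaves
of a search tree for $E$. If $\theta_1\rho_1 = \theta_2\rho_2\ [\FV(E)]$,
then they are the same leaf.
\end{lemma}

\begin{proof}
Consider a node $(E',\theta')$ on the paths to both leaves. For $i = 1, 2$
let $\sigma_i$ be the composition of the remaining bindings on path $i$,
followed by $\rho_i$. At the root we have
\begin{equation}
\label{eq:inv}
\sigma_1 = \sigma_2\ [\FV(E')].
\end{equation}
Suppose \eqref{eq:inv} holds at an inner node. Several children arise only
from the choice of $g$ in a binding for some $F \in \FV(E')$. The $g$
chosen on path $i$ is the head of $F\sigma_i$, so both paths continue to
the same child $(D\gamma,\theta'\gamma)$. Write
$\sigma_i = \gamma\sigma_i'$, where $\sigma_i'$ belongs to this child. Each
side $s$ of an equation in $D$ has $\FV(s) \subseteq \FV(E')$, so
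$(s\gamma)\sigma_1' = (s\gamma)\sigma_2'$. As $s\gamma$ is a DHP,
Lemma~\ref{lem:dhp}(a) yields \eqref{eq:inv} at the child. Hence the paths
never separate. \qed
\end{proof}

In the terminology of \cite{NM26a}, a \emph{strategy} selects an equation
in each pair $(E,\theta)$ with $E \neq \varnothing$. A derivation following
it is \emph{locally optimal} if \rl{rem} and \rl{var} have priority, and
\emph{fresh-var-deterministic} if fresh names are chosen deterministically.
As in \cite{NM26a}, a rule other than \rl{prj} is regarded as having one
outcome on a given equation. In other words, the orientation of the
equation and the order of the arguments of $H$ are fixed. (Otherwise
$F \approx G$ would have both $\{F \mapsto G\}$ and $\{G \mapsto F\}$ as
answers.)

\begin{theorem}
\label{thm:minimal}
Given a problem $E$ and a strategy, let $U$ be the set of answers of the
successful, locally optimal and fresh-var-deterministic derivations from
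$(E,\varnothing)$ that follow the strategy. For every unifier $\delta$ of
$E$ there is exactly one $\theta \in U$ with
$\theta \leq \delta\ [\FV(E)]$, and $U$ is a minimal complete set of
unifiers of $E$.
\end{theorem}

\begin{proof}
The rules \rl{rem} and \rl{var} exclude each other. If neither applies to
the selected equation, its two heads determine whether we use \rl{dec},
\rl{ffe}, \rl{ffne}, the rules \rl{imt} and \rl{prj}, or no rule. So the
permitted steps form a search tree, and $U$ is complete by
Theorem~\ref{thm:complete}. By Lemma~\ref{lem:unique}, distinct members of
$U$ have no common instance on $\FV(E)$. In particular, they are
orthogonal. \qed
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have reproved that the inference system of Niederhauser and Middeldorp
preserves DHPs, is sound and complete, and yields minimal complete sets of
unifiers under every strategy. The part of the argument that is specific
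to DHPs rests on three facts, none of which needs an induction: grafting an
argument list is injective, it preserves and reflects argument lists, and
the terms covered by two lists are covered by a third one drawn from their
members. Our measure depends on a given unifier, so it says nothing about
the search on unsolvable problems. In particular, it does not answer the
question from \cite{NM26a} whether unifiability of DHPs is decidable.

\appendix

\section{DHPs in Long Normal Form}
\label{app:long}

Unfolding Definition~\ref{def:dhp}, a term is a DHP if the arguments
$\sq{s}$ of each occurrence of a free variable in its long normal form
satisfy (i)--(iii), where $X$ consists of the variables bound above that
occurrence. The definition in \cite{NM26a} has the same condition (i). In
place of (ii) and (iii), it requires the following for all $i$ and all
$j \neq i$:
\begin{itemize}
\item[(ii$'$)]
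$s_i$ is \emph{expanded}: its long normal form is
$\lambda\sq{z}.h\,\sq{a}\,\sq{c}$, where $\sq{c}$ are the long normal forms
of $\sq{z}$ and no $z_k$ is free in $h\,\sq{a}$;
\item[(iii$'$)]
$s_i$ is not an \emph{expanded subterm} of $s_j$: for these $h$ and
$\sq{a}$, the long normal form of $s_j$ contains no term
$h\,\sq{a}\,\sq{b}$, where $\sq{b}$ may be empty.
\end{itemize}
Both (ii) and (ii$'$) say that $s_i$ equals a constant or variable applied
to zero or more terms, so they are equivalent.

To compare (iii) and (iii$'$), consider the following property of a syntax
tree: it has a subtree which is $\eta$-equivalent to the normal form of
$s_i$ and whose root is not a $\lambda$-node. An $\eta$-step
$\lambda z.t\,z \to t$ deletes three nodes, namely a $\lambda$-node and two
nodes whose subtrees have $z$ free. None of them witnesses the property,
since $z \notin \FV(s_i)$. Every other node keeps its label, and its
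subtree changes at most by an $\eta$-step. So the property is invariant
under $\eta$-conversion. For the $\beta\eta$-normal form of $s_j$ it says
that $s_i \sub s_j$. In the long normal form of $s_j$, a subtree whose root
is not a $\lambda$-node is a constant or variable applied to long normal
forms. There the property says that $h\,\sq{a}$ is a subtree, that is, that
(iii$'$) fails.

\end{document}
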